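# Stress cycles beyond detrending: Sharp lifetimes of cyclic modes in critical sandpiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyclical trends have been found numerically in the stress of critical sandpiles, but detrending does not show whether the dynamics itself oscillates, or for how long. We consider the Bak–Tang–Wiesenfeld automaton on an $L\times L$ square, with grains added at an arbitrary rate during avalanches. We prove that it has exact cycles whose quality factor diverges with $L$, and we find their optimal lifetime, including the constant. For periods $1\ll T\ll L/\ln L$, measured in added grains, the best quality factor is asymptotically $L/\ln T$. It is attained by a weighted total stress, with weights close to one, which is released in exact quanta. For longer periods the optimal decay rate follows a staircase law governed by the torsion function of the square. The Manna automaton, whose spectrum is real, has no such cycles.

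## I. Introduction

Slowly driven systems store stress and release it in collective events, and their time series often look cyclic. Such an appearance needs care, because smoothing can produce cycles from noise [1]. For a Markov process there is an intrinsic criterion [2]: a cycle is a complex eigenvalue of the evolution operator, and its coherence is the ratio of its frequency to its decay rate.

Sandpile automata with deterministic (BTW) [3] and probabilistic (Manna, MM) [4] rules are the standard models of self-organised criticality. Tadić, Shapoval and Shnirman [5] simulated both at $L=256$, also adding grains during avalanches. Their detrending analysis showed modulated stress cycles that persist at finite driving rates and differ between the models. It did not determine which periods occur, how long a cycle keeps its phase, or how these quantities scale with $L$.

On the exact side, the eigenfunctions of the BTW chain are its toppling invariants [6–8]. Hough, Jerison and Levine [9] on the torus, and Hough and Son [10] with open boundaries, obtained the spectral gap, of order $L^{-2}$, and the mixing time. These results concern the moduli of the eigenvalues and do not resolve frequency. Lang and Shkolnikov [11] found periodic evolution under specially designed harmonic driving. For the MM, the operator algebra is due to Dhar [12], and real eigenfunctions were recently constructed in Ref. [13].

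In this work, we determine the smallest decay rate of BTW cycles as a function of their period, under uniform random driving at any rate. The optimal cycles are generated by arrays of integer dipoles, and their decay rate is a logarithmic self-energy. The problem thus resembles that of low-angle grain boundaries [14]. Our lower bound borrows from dislocation theory [15,16] the idea of discarding neutral clusters and counting mergers across scales. All estimates specific to the sandpile problem are proved below.

## II. Derivations and results

### A. Definition of the models and their cycles

Let $V=\{1,\dots,L\}^2$ and $N=L^2$. Write $\Delta f(x)=4f(x)-\sum_{y\sim x}f(y)$, with $f=0$ outside $V$, and $G=\Delta^{-1}$. In the BTW model, a site with stress $h(x)\ge4$ topples as $h\to h-\Delta\delta_x$. In the MM, a site with $h(x)\ge2$ sends two grains to independently chosen neighbours. Grains leaving $V$ are lost.

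Grains are added at independent uniform sites $x_1,x_2,\dots$. As in Ref. [5], one is added when an avalanche stops and also after every $R$th parallel update. The case $R=\infty$ is adiabatic driving.

We measure time by the number $n$ of added grains. Let $\bar h_n$ be the result of relaxing the pile after the $n$th grain with no further additions. By the abelian property [6,12], the Markov chain $(\bar h_n)$ does not depend on $R$. It equals the actual configuration whenever an avalanche ends. The stress series of Ref. [5] are therefore samples of this one chain, with $R$ selecting the sampling times.

For the BTW model, call $\xi:V\to\mathbb R$ a *mode* if its *charge* $v=\Delta\xi$ is integer valued. Put

$$\chi(h)=e^{2\pi i\langle\xi,h\rangle},\qquad \lambda=\frac1N\sum_{x\in V}e^{2\pi i\xi(x)}. \tag{1}$$

The distinct functions $\chi$ form an orthonormal eigenbasis of the stationary chain, with eigenvalues $\lambda$ [8]. Topplings leave $\chi$ unchanged, and the $n$th grain multiplies it by $e^{2\pi i\xi(x_n)}$. Hence, if $h_n$ is the actual configuration at any moment between additions $n$ and $n+1$,

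$$\mathbb E\big[\chi(h_{n+j})\overline{\chi(h_n)}\big]=\lambda^j\qquad\text{for every }R. \tag{2}$$

For $\lambda\ne0$ write $\lambda=e^{-\gamma+i\omega}$ with $|\omega|\le\pi$. A mode with $\omega\neq0$ is a *cycle*, with period $2\pi/|\omega|$, lifetime $1/\gamma$ and quality factor $Q=|\omega|/\gamma$. Define

$$\Gamma(T)=\min\{\gamma:\ \text{cycles of period at most }T\}.$$

The stationary autocovariance of any observable of $\bar h_n$, including the mean stress, is a sum of terms $\lambda^j$ with nonnegative weights. Its part with periods at most $T$ is therefore bounded by the variance times $e^{-\Gamma(T)j}$.

The MM behaves differently, as follows from the algebra of Refs. [12,13]. Its addition operators commute and obey $a_x^2=(\frac14\sum_{y\sim x}a_y)^2$, with $a_y=1$ outside $V$. In a common triangular basis, their diagonal entries satisfy $\alpha_x=\pm\frac14\sum_{y\sim x}\alpha_y$. For each choice of signs this real linear system has a unique solution, since the killed random walk has spectral radius below one. All eigenvalues $N^{-1}\sum_x\alpha_x$ are thus real, and the MM has no cycle of period greater than two.

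### B. Lifetimes of stress cycles

Let $\psi$ solve $-\nabla^2\psi=1$ in the unit square, with zero boundary values. Set $\mu=\max_i\|\partial_i\psi\|_\infty$. The classical solution of this torsion problem gives $\mu\approx0.338$.

**Theorem.** *Consider the BTW model with any driving rate. Let $L\to\infty$ and $T=T(L)$.*

*(a) If $T\to\infty$ and $T\ln L/L\to0$, then*

$$\Gamma(T)\sim\frac{2\pi\ln T}{LT}. \tag{3}$$

*This rate is attained by $\chi=e^{2\pi iW/t}$, where $t\sim T$ and $W=\sum_xw(x)h(x)$. The weights satisfy $N^{-1}\sum_x(w(x)-1)^2\to0$, and every toppling changes $W$ by $0$ or $\pm t$.*

*(b) Suppose that $T\ln L/L\to\infty$, that $T\le L^{2-\varepsilon}$ for a fixed $\varepsilon>0$, and that no positive integer is a limit point of $L/(\mu T)$. Then*

$$\Gamma(T)\sim\frac{\pi}{2}\,b\,\frac{\ln(L^2/T)}{L^2},\qquad b=\Big\lceil\frac{L}{\mu T}\Big\rceil. \tag{4}$$

A cycle of period $T$ has $Q\le2\pi/(T\Gamma(T))$, and some cycle of period at most $T$ has at least this quality factor. The theorem evaluates this optimum as follows.

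| Period | Optimal quality factor |
|---|---|
| $1\ll T\ll L/\ln L$ | $L/\ln T$ |
| $L/\ln L\ll T\ll L$ | $4\mu L/\ln L$ |
| $L\ll T\le L^{2-\varepsilon}$ | $4L^2/\big(T\ln(L^2/T)\big)$ |

Section II C proves the upper bounds on $\Gamma$, and Secs. II D–E prove the lower bounds. Throughout, $\eta,\delta>0$ are small fixed numbers, sent to zero last. Constants may depend on $\eta,\delta,\varepsilon$. We pass to subsequences when convenient, and $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm.

### C. Construction of long-lived cycles

We need three preliminary facts.

First, for an oriented edge $e=(x,y)$, let $d_e=\delta_x-\delta_y$. Let $u_e$ be the decaying solution of $\Delta u_e=d_e$ on $\mathbb Z^2$. With $z$ measured from the midpoint of $e$, the standard potential-kernel and difference estimates [17] give

$$u_e(z)=\frac{(x-y)\cdot z}{2\pi|z|^2}+O(|z|^{-2}),\qquad \sum_{|z|\le\rho}u_e(z)^2=\frac{\ln\rho}{4\pi}+O(1). \tag{5}$$

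The $j$th differences of $u_e$ are $O(|z|^{-1-j})$.

Second, if $\xi=c+f$ with $c$ constant and $\|f\|^2=o(N)$, then expanding (1) gives

$$\gamma\le(2\pi^2+o(1))\frac{\|f\|^2}{N},\qquad \omega=2\pi c+\frac{2\pi+o(1)}{N}\Big(\sum_Vf+O(\|f\|^2)\Big). \tag{6}$$

Third, let $g=G\mathbf 1$, so that $\sum_VGv=\langle v,g\rangle$. With $\theta_j=\pi j/(L+1)$ and $\hat\Delta(\theta)=4\sin^2(\theta_1/2)+4\sin^2(\theta_2/2)$,

$$g(x)=\sum_{j,l\le L\ \rm odd}\beta_j\beta_l\frac{\sin(\theta_jx_1)\sin(\theta_lx_2)}{\hat\Delta(\theta_j,\theta_l)},\qquad\beta_j=\frac{2\cot(\theta_j/2)}{L+1}\le\frac4{\pi j}.$$

This formula extends $g$ smoothly to $\mathbb R^2$. The terms of $\nabla g/(L+1)$ are bounded by the summable sequence $C/(jl\sqrt{j^2+l^2})$, and those of $\nabla^2g$ by $C/(jl)$. Therefore

$$\frac{\nabla g((L+1)\,\cdot\,)}{L+1}\to\nabla\psi\ \text{ uniformly},\qquad\|\nabla^2g\|_\infty\le C\ln^2L. \tag{7}$$

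**(i) A ring of dipoles, for case (a).** Take an odd integer $t=(1-\eta)T+O(1)$. Choose a square $V_0\subset V$ whose side is a multiple of $t$ and whose four gaps to the boundary lie between $t$ and $2t$. Then $\Delta\mathbf 1_{V_0}$ is the sum of $d_e$ over the edges leaving $V_0$.

Divide these edges into $J\sim4L/t$ straight blocks of $t$ consecutive edges, and let $e_j$ be the middle edge of block $j$. Set $v=\sum_jd_{e_j}$ and $\xi=Gv$. To compare $\xi$ with $\mathbf 1_{V_0}/t$, introduce

$$\Psi_j=u_{e_j}-\frac1t\sum_{e\in\text{block }j}u_e.$$

By (5), a straight row of dipoles normal to that row has a uniformly bounded potential. Hence $\Psi_j=u_{e_j}+O(1/t)$ within distance $2t$ of $e_j$. Farther away, the symmetry of the block makes $\Psi_j$ an average of second differences, so $\Psi_j=O(t^2|z|^{-3})$. It follows that

$$\|\Psi_j\|^2=\frac{\ln t}{4\pi}+O(1),\qquad\|\Psi_j\|_1=O(t).$$

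For two such functions with centres at distance $d\ge t/2$, splitting the plane along the bisector bounds their inner product by $C(t/d)^3$.

Let $\Psi$ be the sum of the $\Psi_j$ and all their odd mirror images in the lines $x_i\in(L+1)\mathbb Z$. The centres are $t/2$-separated, so the sum converges absolutely, and $\sum(t/d)^3\le C$ around each centre. The function $\Psi$ vanishes on the mirror lines and has the same Laplacian in $V$ as $\xi-\mathbf 1_{V_0}/t$. The two therefore agree on $V$. Unfolding the reflections gives

$$\sum_V\Psi^2=\sum_{j=1}^J\langle\Psi_j,\Psi\rangle_{\mathbb Z^2}=J\Big(\frac{\ln t}{4\pi}+O(1)\Big).$$

Since $|V\setminus V_0|/t^2=O(L/t)$, the function $f=\xi-1/t$ satisfies

$$\|f\|^2\sim\frac{L\ln t}{\pi t}.$$

Also $|\sum_Vf|\le L\|f\|=o(N/t)$. By (6), the period is $(1+o(1))t<T$, and $\gamma\le(2\pi+o(1))\ln t/(Lt)$. Letting $\eta\to0$ gives the upper bound in (3).

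The weights $w=t\xi$ satisfy $N^{-1}\sum(w-1)^2\sim t\ln t/(\pi L)\to0$. A toppling at $x$ changes $W$ by $-t\,v(x)\in\{0,\pm t\}$, as claimed.

**(ii) A short row of dipoles, for case (b) with $T=O(L)$.** Choose an interior segment of the unit square on which one of $\pm\partial_i\psi$ is at least $(1-\eta)\mu$. Place $b'=\lceil(1+3\eta)L/(\mu T)\rceil$ edges in that direction, evenly spaced along the rescaled segment. Let $v$ be the sum of their dipoles and $\xi=Gv$. By (7), $\sum_V\xi\ge(1+\eta)N/T$.

The maximum principle gives $Gd_e=u_e+O(1/L)$ on $V$. Thus each dipole contributes $\ln L/(4\pi)+O(1)$ to $\|\xi\|^2$, and a pair at distance $d$ contributes $O(\ln(2L/d))$. The pairs sum to $O(b'^2)=o(b'\ln L)$.

By (6) with $c=0$, the period is at most $T$, and $\gamma\le(\pi/2+o(1))b'\ln L/N$. Here $\ln(L^2/T)\sim\ln L$, and the hypothesis on limit points gives $b'/b\to1$ as $L\to\infty$ and then $\eta\to0$.

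**(iii) One dipole near a corner, for case (b) with $T/L\to\infty$.** Let $r=\lceil10N/T\rceil=o(L)$. Comparison with $(r^2-|x-(r,r)|^2)/4$ gives $g(r,r)\ge r^2/4$, while $g(1,1)=O(\ln^2L)$ by (7). Some edge $e$ of the diagonal staircase between these points therefore has $\langle d_e,g\rangle\ge r/9$. Let $\rho\le r$ be its distance from the axes.

Add to $u_e$ its three odd images in the axes. In the quadrant, the sum equals $u_e+O(1/\rho)$ for $|x|\le4\rho$. Beyond that it is $O(\rho/|x|^2)$, because the four dipole moments cancel. By the maximum principle, it differs from $\xi=Gd_e$ by $O(\rho/L^2)$ on $V$.

Hence $\|\xi\|^2\le(1+o(1))\ln r/(4\pi)$, and $\sum_V\xi\ge10N/(9T)$. Equation (6) gives a period at most $T$ and the upper bound in (4), with $b=1$.

### D. The cost of dipoles across scales

We now show that no arrangement of charges carries a dipole moment more cheaply than (5). We work on the torus $\mathbb T=\mathbb Z^2/(2L+2)\mathbb Z^2$ and its continuous counterpart.

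Fix a smooth radial function $k\ge0$, supported in the unit disc and normalised by $\int_0^\infty\rho^3\hat k(\rho)^2\,d\rho=1$. Put

$$k_s(z)=k(z/s),\qquad v_s(z)=\sum_xv(x)k_s(z-x).$$

Plancherel's theorem gives $\|p\cdot\nabla k_s\|^2=|p|^2/(4\pi)$ for every vector $p$. It also gives a lattice form of Calderón's identity: for $1\le s_0<S<L$,

$$\int_{s_0}^S\|(\Delta f)_s\|^2\frac{ds}s\le\Big(1+\frac C{s_0}\Big)\|f\|^2. \tag{8}$$

Indeed, a frequency $\theta\in[-\pi,\pi]^2$ receives weight at most $\hat\Delta(\theta)^2/|\theta|^4\le1$. Its periodic copies $\theta'$ receive total weight at most $(C/s_0)\sum|\theta'|^{-4}$, by the rapid decay of $\hat k$.

**Lemma.** *Fix $0<\delta<1/10$. Let $S\to\infty$ and $\Lambda=\ln S$, with $S\Lambda^3=o(L)$. Let $v$ be integer valued on $\mathbb T$, and suppose that*

$$\mathcal E:=\int_{S^\delta}^S\|v_s\|^2\frac{ds}s,\qquad\|v\|_1+\mathcal E\le X\Lambda,\qquad1\le X\le\Lambda^{1.1}.$$

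*Then there is an integer $B\ge0$ such that, for every smooth $\varphi$,*

$$|\langle v,\varphi\rangle|\le B\max_i\|\partial_i\varphi\|_\infty+\Lambda^9S\|\nabla^2\varphi\|_\infty, \tag{9}$$

*and*

$$(1-5\delta)\Lambda B\le4\pi\mathcal E+o(X\Lambda). \tag{10}$$

*If $v$ is odd under both coordinate reflections, $B$ can be taken to be a multiple of four.*

*Proof.* Put $M=\Lambda^{10}$ and $n_0=X\Lambda\le\Lambda^{2.1}$. An *$r$-cluster* of a finite set is a connected component when points at distance at most $r$ are joined. All clusters below have diameter $o(L)$, so we can use planar coordinates on each. The number $K(r)$ of $r$-clusters is nonincreasing in $r$. For a set of $n_1$ points, this gives

$$\int_0^\infty[K(s/M)-K(3s)]\frac{ds}s\le n_1\ln(3M). \tag{11}$$

Consider a $3s$-cluster of $\operatorname{supp}v$ made of $m$ $(s/M)$-clusters. Each of these has diameter at most $s$. The cluster's contribution $F$ to $v_s$ thus has support of area $O(ms^2)$ and diameter $O(ms)$. Different $3s$-clusters have disjoint supports.

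Let $q=\sum v(x)$ and $p=\sum v(x)x$ over the cluster. Then $\int F=qs^2\int k$ and $\int zF=ps^2\int k$. By Cauchy–Schwarz,

$$|q|\le Cm^{1/2}\|F\|/s,\qquad\text{and}\qquad|p|\le Cm^{3/2}\|F\|\ \text{ if }q=0. \tag{12}$$

*Step 1: reduction to few dipoles.* By (11) and averaging, some $s_1\in[S^\delta,S^{2\delta}]$ satisfies

$$\|v_{s_1}\|^2+K(s_1/M)-K(3s_1)\le CX\ln\Lambda.$$

By (12), every $3s_1$-cluster has $|q|<1$, hence $q=0$, and has $|p|\le\Lambda^4$.

At most $CX\ln\Lambda$ of these clusters have $m>1$. A cluster with $m=1$ and $p\ne0$ has $\|F\|\ge1/C$, since $p$ is an integer vector. Thus only $n_1\le CX\ln\Lambda$ clusters have $p\ne0$. Denote their moments by $p_i$ and the barycentres of their sites by $z_i$.

All $3s_1$-clusters have diameter at most $3n_0S^{2\delta}$. Taylor's formula gives

$$\Big|\langle v,\varphi\rangle-\sum_ip_i\cdot\nabla\varphi(z_i)\Big|\le\Lambda^7S^{4\delta}\|\nabla^2\varphi\|_\infty. \tag{13}$$

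Set $P_s(z)=-\sum_ip_i\cdot\nabla k_s(z-z_i)$. For $S^{5\delta}\le s\le S$, the function $v_s-P_s$ has support of area $O(n_0s^2)$. Applying (13) to $k_s(z-\cdot)$ gives $\|v_s-P_s\|\le\Lambda^9S^{4\delta}/s=o(1)$.

From now on, clusters and $K$ refer to the points $z_i$. For a cluster $\mathcal C$, let $p(\mathcal C)=\sum_{z_i\in\mathcal C}p_i$. Define $B=\sum|p(\mathcal C)|_1$, summed over the $3S$-clusters. These have diameter at most $3n_0S$, and $\sum|p_i|\le\Lambda^{6.1}$, so (13) implies (9).

*Step 2: the cost at a typical scale.* Call $s\in[S^{5\delta},S]$ *good* if $K(s/M)-K(3s)\le X\Lambda^{-0.9}$. By (11), the other scales have $ds/s$-measure $O(\Lambda^{0.9}\ln^2\Lambda)=o(\Lambda)$.

Fix a good $s$. By the triangle inequality, $B\le\sum|p(\mathcal C)|_1$ over the $3s$-clusters. Define $m$ for each of them as before, and let $F$ now be its contribution to $P_s$. These contributions again have disjoint supports.

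If $m=1$, moving all dipoles of the cluster to one point changes $F$ in norm by at most

$$C\Lambda^{6.1}\,(n_0s/M)\,s^{-1}=o(1).$$

Since $p(\mathcal C)$ is an integer vector,

$$|p(\mathcal C)|_1\le|p(\mathcal C)|^2\le(4\pi+o(1))\|F\|^2.$$

The clusters with $m>1$ satisfy $\sum m\le2X\Lambda^{-0.9}$. The second bound in (12) applies to them, because $\int F=0$ and $\int zF=p(\mathcal C)s^2\int k$. Their total contribution is therefore at most

$$C(X\Lambda^{-0.9})^{3/2}\|P_s\|\le C\Lambda^{-1/4}\big(X+\|P_s\|^2\big).$$

Altogether, $B\le(4\pi+o(1))\|v_s\|^2+o(X)$ at every good scale. Integrating over these scales first gives $B=O(X)$, and then (10).

*Step 3: symmetry.* If $v$ is odd under both reflections, they permute the $3S$-clusters. A cluster with trivial stabiliser has four copies. One fixed by the product of the reflections has $p=0$. One fixed by a single mirror has two copies, zero moment along the mirror, and even moment normal to it. Hence $4$ divides $B$. ∎

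### E. Optimality of the cycles

Take any cycle. Replacing $\xi$ by $-\xi$ if necessary, let $c=\omega/2\pi\in(0,1/2]$. Shift the values of $\xi$ by integers so that $f=\xi-c$ satisfies $|f|\le1/2$. Define

$$\tilde f=\frac{\sin\pi f}{\pi},\qquad E=\sum_V\tilde f^2.$$

Then $f^2\le C\tilde f^2$ and $|f-\tilde f|\le C\tilde f^2$. The real and imaginary parts of $\lambda e^{-2\pi ic}=|\lambda|$ give

$$\gamma\ge1-|\lambda|=\frac{2\pi^2E}{N},\qquad\sum_Vf=O(E). \tag{14}$$

At a non-corner boundary site, $\Delta f=v-c$, so $|\Delta f|\ge c$. Thus $E\ge c^2L/C$, and cycles of bounded period have $\gamma\ge1/(CL)$. This is much larger than (3) or (4), so we assume $c\to0$.

Extend $\xi$, $f$ and $\tilde f$ to $\mathbb T$ by odd reflection, as in Ref. [10]. Let $\sigma$ be the odd extension of $\mathbf 1$. The charge $v=\Delta f+c\Delta\sigma$ is integer valued on $\mathbb T$. Since $|c\Delta\sigma|\le1/2$,

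$$|v|\le4(\Delta f)^2. \tag{15}$$

Let $\Omega$ be $\mathbb T$ or a square in it, containing mirror lines of total length $O(\ell)$. Put $E_\Omega=\sum_\Omega\tilde f^2$. On the points farther than $2s$ from the boundary of $\Omega$,

$$\|v_s-(\Delta\tilde f)_s\|\le CE_\Omega/s+Cc\sqrt{s\ell}. \tag{16}$$

The first term follows from $\|f-\tilde f\|_{\ell^1(\Omega)}\le CE_\Omega$ and $\|\Delta k_s\|\le C/s$. The second holds because $(\Delta\sigma)_s$ is bounded and supported within distance $s+1$ of the mirror lines.

**(i) Case (a).** First let the period be exactly $T=1/c$, with $T\ln L/L\to0$. We show that

$$E\ge(1-o(1))\,cL\ln T/\pi. \tag{17}$$

We may assume $E\le cL\ln T$. Set $S=T^{1-\delta}$ and $\ell=AT\ln T$. Here $A\to\infty$ slowly enough that $A\le\ln\ln T$ and $\ell=o(L)$.

The mirror lines have total length $8(L+1)$. Place $(8-o(1))L/\ell$ disjoint squares $\Omega$ of side $\ell$, centred on these lines and avoiding their crossings. Define

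$$\nu(\Omega)=\int_{S^\delta}^S\int_\Omega(\Delta\tilde f)_s^2\,dz\,\frac{ds}s.$$

Since $\sum_{\mathbb T}\tilde f^2=4E$, inequality (8) shows that one square satisfies

$$\nu(\Omega)+\eta E_\Omega\le(1+\eta+o(1))\frac{E\ell}{2L}. \tag{18}$$

In particular, $E_\Omega=O(A\ln^2T)$. Use coordinates centred in this square, with $\sigma=\operatorname{sign}x_2$.

Choose a smooth $\Phi$, compactly supported in $(-\frac12,\frac12)^2$, with $|\partial_i\Phi|\le1$ and $\int\partial_2\Phi(y,0)\,dy\ge1-\eta$. One can take a cutoff in the first variable times a function of the second with small amplitude and slope one at zero. Put $\varphi(x)=\ell\Phi(x/\ell)$, so that $\|\Delta\varphi\|\le C$. Then

$$\langle v,\varphi\rangle=c\langle\Delta\sigma,\varphi\rangle+\langle f,\Delta\varphi\rangle\ge(2-2\eta-o(1))\,c\ell, \tag{19}$$

because $\sqrt{E_\Omega}=O(\sqrt A\ln T)$, whereas $c\ell=A\ln T$.

Restrict $v$ to those $3S$-clusters of its support that meet $\operatorname{supp}\varphi$, and call the result $v'$. By (15), the interior of $\Omega$ contains $O(E_\Omega)$ charges. These clusters therefore stay within distance $o(\ell)$ of $\operatorname{supp}\varphi$. For $s\le S$, the function $v'_s$ equals $v_s$ on its support.

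For $S^\delta\le s\le S$, the right side of (16) is at most $T^{-\delta/3}$. The quantity $\mathcal E$ of $v'$ is thus at most $(1+o(1))\nu(\Omega)+o(1)$. The Lemma applies to $v'$ with $X=Cc\ell$.

Equations (9) and (19) give $B\ge(2-2\eta-o(1))c\ell$. Inserting this and (18) into (10) yields

$$(1-5\delta)(1-\delta)(2-2\eta)\,c\ell\ln T\le2\pi(1+\eta)\frac{E\ell}L+o(c\ell\ln T).$$

Letting $\delta,\eta\to0$ proves (17). By (14), $\gamma\ge(2\pi-o(1))\ln T/(LT)$. Since $\ln T/T$ decreases for large $T$, cycles of shorter period obey the same bound. This completes (a).

**(ii) Case (b).** Suppose that, along a subsequence, some cycle of period at most $T$ has $\gamma$ below $1-\eta$ times the right side of (4). Then $\gamma=o(\ln^2L/L^2)$, so by (a) its period cannot be $o(L/\ln L)$. Together with (14), this gives

$$\frac1T\le c\le\frac{C\ln L}L,\qquad E\le(1-\eta)\frac{b\ln(L^2/T)}{4\pi}.$$

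Take $S=(L^2/T)^{1-\delta}$ and $X=Cb$. Then $\Lambda$ is of order $\ln L$, $S\le L^{1-\delta/2}$, and $X=o(\Lambda)$.

Use (8), (15) and (16) on the whole torus, with $\ell=L$. They give $\|v\|_1\le CE$ and $\mathcal E\le(4+o(1))E+o(1)$, so the Lemma applies to $v$. For small $\delta$, (10) yields

$$B/4\le(1-\eta/2)\,b. \tag{20}$$

On the other hand, $\Delta g=\sigma$ on $\mathbb T$. By (14),

$$\langle v,g\rangle_{\mathbb T}=4\sum_V\xi=4cN+O(E)\ge(4-o(1))N/T.$$

Apply (9) with $\varphi=g$ and use (7). The error $C\Lambda^9S\ln^2L$ is $o(N/T)$, so

$$B/4\ge(1-o(1))\frac{L}{\mu T}.$$

If $L/T\to\infty$, this contradicts (20) directly. If $L/T$ is bounded, then $B/4$ is a positive integer, and the hypothesis on limit points forces $B/4\ge b$. This again contradicts (20), and the theorem is proved. ∎

## III. Discussion and Conclusions

We have turned the numerical observation of robust sandpile cycles [5] into exact statements with sharp dependence on period and system size. In particular:

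- *Exact cycles* exist in the BTW model at every driving rate. In range (a), a weighted total stress gains on average $1+o(1)$ per grain, and topplings change it only in quanta $t\sim T$. Its phase stays coherent for about $L/(2\pi\ln T)$ periods.

- *Their lifetimes are optimal.* No observable of the relaxed pile, including the mean stress, contains a longer-lived cycle. For $T\ll L$, the true decay rate exceeds the spectral gap [9,10] by a factor of order $(L/T)\ln T$.

- *The two automata differ qualitatively.* The MM has no mode of period greater than two. Trends extracted from its relaxed chain are therefore not oscillating eigenmodes, although a real spectrum does not exclude broad maxima in a power spectrum.

Several questions remain open. The theorem does not give the amplitudes with which these modes enter the unweighted mean stress, so it does not derive the singularity spectra of Ref. [5]. It counts time in grains; counting avalanches at finite $R$ adds a random time change, which we have not analysed. It also omits the crossover $T\asymp L/\ln L$, the jump points of the staircase, and periods $L^{2-o(1)}$.

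In summary, coherent cycles in these sandpiles depend on the toppling rule and survive any driving rate. They can be measured without detrending: the weights of Sec. II C require one Poisson equation, and Eq. (2) then gives the correlation function exactly at every finite $L$.
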